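\documentclass[3p]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\WF}{\mathrm{WF}_{\!A}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Vanishing spherical means on hyperbolic hypersurfaces\\
and for sources with a convex inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agranovsky and Quinto conjectured that the points at which all spherical means of a compactly supported function on $\R^n$ vanish lie on a harmonic cone, apart from a variety of codimension two. We prove the conjecture in every dimension in two situations. In the first, the hypersurface of centers is hyperbolic and the source is arbitrary. In the second, the hypersurface is arbitrary and the source has one convex inclusion that the hypersurface does not meet. A convex component of the support, a convex interface or a single corner is enough. Both results rest on a theorem valid for all sources: a line that carries an analytic singularity either lies in the hypersurface or meets its complexification in real points only. The conjecture in full generality is not settled here.
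\end{abstract}

\begin{keyword}
Spherical means \sep wave equation \sep stationary sets \sep hyperbolic polynomials \sep analytic wave front set \sep photoacoustic tomography.

\MSC 35L05 \sep 44A12 \sep 35A18 \sep 14P05.
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $n\ge2$, let $f\neq0$ be a compactly supported distribution on $\R^n$, and consider the wave $u$ determined by
\[
(\partial_t^2-\Delta_x)u=0,\qquad u(\cdot,0)=f,\qquad \partial_tu(\cdot,0)=0 .
\]
The \emph{stationary set} $S[f]$ consists of the points $x$ at which $u(x,\cdot)$ vanishes for all times. Equivalently, all spherical means of $f$ with center $x$ are zero. A set of detectors determines every compactly supported source exactly when it is contained in no stationary set. Describing these sets is therefore the basic uniqueness problem of photoacoustic and thermoacoustic tomography \cite{KK}. The same question arises in approximation theory \cite{LP}.

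Agranovsky and Quinto \cite{AQ96} solved the problem for $n=2$. They conjectured that in every dimension
\begin{equation}\label{eq:conj}
S[f]\subset \bigl(a+h^{-1}(0)\bigr)\cup V ,
\end{equation}
where $a\in\R^n$, $h\neq0$ is a homogeneous harmonic polynomial, and $V$ is an algebraic set of dimension at most $n-2$. The hypersurface part of $S[f]$ is known to be algebraic. The difficulty is to show that it is a cone.

A related phenomenon appears in Haltmeier's analysis of back-projection on convex planar domains $\Om$ \cite{Hal}. Because a difference of squared distances is an affine function, the reconstruction error there is governed by straight lines. Its kernel is a second derivative of the Hilbert transform of the Radon transform of $\chi_\Om$, evaluated on bisectors. For the unit disc this Hilbert transform is linear in the distance $p$ of the line from the origin while $|p|<1$, and it acquires a term $\sqrt{p^2-1}$ when $|p|>1$. So the kernel vanishes on lines that meet the circle in real points, and does not vanish on lines that meet it in non-real points.

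In this paper we use a similar dichotomy to prove uniqueness. We show that the data at real detectors see every analytic singularity whose line meets the complexified detector surface in an isolated non-real point. If the data vanish, many lines must therefore have only real intersections. Counting these intersections forces the surface to be a cone in the cases described below.

\subsection{Notation}

For $z,w\in\C^n$ we write $z\cdot w=\sum z_jw_j$ and $z^2=z\cdot z$. We put $K=\supp f$ and denote by $c$ the center of the smallest closed ball containing $K$. The analytic wave front set of $f$ is $\WF(f)$, and the real zero set of a polynomial $P$ is $Z(P)$. For distributions the stationary set is defined by
\[
S[f]=\bigl\{x\in\R^n:\ \langle f,\varphi(|x-\cdot|^2)\rangle=0\text{ for all }\varphi\in C^\infty(\R)\bigr\}.
\]
Let $P_f$ be the greatest common divisor of the real and imaginary parts of the polynomials
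\[
Q_k(x)=\langle f,|x-\cdot|^{2k}\rangle,\qquad k=0,1,2,\dots .
\]
Then $Z(P_f)$ is the hypersurface part of $S[f]$; see Lemma~\ref{lem:alg}. A nonconstant real divisor $P$ of $P_f$ is called \emph{stationary}. We write $d$ for its degree and $P_d$ for its leading homogeneous part. The components of $\R^n\setminus Z(P)$ are its \emph{chambers}. We say that $P$ has \emph{vertex} $a$ if $P(a+\cdot)$ is homogeneous.

The polynomial $P$ is \emph{hyperbolic} if its homogenization $\tilde P(x,x_0)=x_0^dP(x/x_0)$ is hyperbolic in the sense of G{\aa}rding \cite{Gar}. This means that there is $E\in\R^{n+1}$ with $\tilde P(E)\ne0$ such that $t\mapsto\tilde P(X+tE)$ has only real roots for every $X\in\R^{n+1}$.

Finally, let $B$ be a nonempty compact convex set, possibly a point. A \emph{normal line} of $B$ is a line $y+\R\om$, where $y\in\partial B$ and $\om$ is an outer normal of $B$ at $y$. We call $B$ a \emph{convex inclusion} of $f$ if each of its normal lines has the form $y'+\R\xi$ with $(y',\xi)\in\WF(f)$.

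\subsection{Main results}

The first theorem holds for all sources and all stationary hypersurfaces.

\begin{theorem}[Real intersections]\label{thm:real}
Let $P$ be stationary for $f$.
\begin{enumerate}
\item[(a)] If $(y,\xi)\in\WF(f)$, then $t\mapsto P(y+t\xi)$ vanishes identically or has only real roots.
\item[(b)] Let $y\in K$ and $x\ne y$, and suppose that $p(t)=P(x+t(x-y))$ does not vanish identically. If $y$ is a farthest point of $K$ from $x$, then $p$ has no root in $(0,\infty)$. If $y$ is a nearest point of $K$ to $x$, then $p$ has no root in $(-1,0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{sec:real}.
\end{proof}

The second theorem proves the conjecture for hyperbolic hypersurfaces. There is no restriction on their degree, on their singularities, or on the position of the source.

\begin{theorem}[Hyperbolic hypersurfaces]\label{thm:hyp}
If $P$ is stationary for $f$ and hyperbolic, then $P$ has vertex $c$. Moreover, $Z(P)\subset c+h^{-1}(0)$ for a nonzero homogeneous harmonic polynomial $h$.
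\end{theorem}

\begin{proof}
See Section~\ref{sec:hyp}.
\end{proof}

Thus, if $P$ is irreducible and hyperbolic and has no vertex, then any smooth $(n-1)$-dimensional patch of $Z(P)$ determines all compactly supported sources. The next result assumes nothing about the shape of the hypersurface.

\begin{theorem}[Sources with a convex inclusion]\label{thm:incl}
Let $P$ be stationary for $f$, and suppose that $f$ has a convex inclusion disjoint from $Z(P)$. Then $P$ is hyperbolic and has vertex $c$.

In particular, \eqref{eq:conj} holds with $a=c$ whenever each irreducible factor of $P_f$ is free of zeros on some convex inclusion of $f$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:incl}.
\end{proof}

\begin{remark}[Examples of convex inclusions]\label{rem:ex}
We use the following theorem \cite[Theorem~8.5.6]{Hor}:
\begin{itemize}
\item[(N)] If the restriction to $\supp f$ of a real analytic function $\phi$ has a local extremum at $y$, and $\nabla\phi(y)\ne0$, then $(y,\pm\nabla\phi(y))\in\WF(f)$.
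\end{itemize}
Each of the following sets is a convex inclusion, however $f$ behaves elsewhere.
\begin{enumerate}
\item A convex connected component $B$ of $K$. Indeed, $B$ is the intersection of decreasing sets $K_j$ that are open and closed in $K$. Let $\om$ be an outer normal at $y\in\partial B$. The nearest points of $K_j$ to $y+\om$ converge to $y$. Now apply (N) and the closedness of $\WF(f)$.
\item A convex body $B$ such that $f=f_0+f_1$, where $f_0$ is analytic near $\partial B$ and $\partial B\subset\supp f_1\subset B$. This follows from (N) for $f_1$. An example is a jump across a convex interface.
\item The center of a ball of either of these two kinds, since it has the same normal lines.
\item A corner, that is, a point $y$ near which $f=\varphi\chi_\Gamma$, where $\varphi$ is analytic, $\varphi(y)\neq0$, and $\Gamma$ is a simplicial cone with apex $y$. Differentiating $f/\varphi$ once along each edge gives a nonzero multiple of $\delta_y$. Hence $\WF(f)$ contains all covectors at $y$.
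\end{enumerate}
\end{remark}

For balls we obtain a statement whose hypothesis involves the support alone.

\begin{theorem}[Supports with isolated balls]\label{thm:balls}
Suppose that some components of $K$ are closed balls or points, each at positive distance from the rest of $K$. If the affine hull of their centers contains $c$, then \eqref{eq:conj} holds with $a=c$. In particular, $n+1$ such components with affinely independent centers suffice, whatever the rest of the support is.
\end{theorem}

\begin{proof}
See Section~\ref{sec:balls}.
\end{proof}

\subsection{Prior work and innovations}

Boundaries of bounded domains are never stationary for compactly supported sources \cite{ABK}, and stationary cones were characterized in \cite{AVZ}. In arbitrary dimension, \eqref{eq:conj} was obtained in \cite{AQ01} for supports consisting of finitely many points or disjoint balls. Theorems~\ref{thm:incl} and~\ref{thm:balls} need only a part of the source to be of a special form, and in Theorem~\ref{thm:incl} this part may have any convex shape. If the support has a convex outer boundary, the stationary hypersurface is ruled \cite{AK,AQ06}. Analytically ruled surfaces in $\R^3$ were studied in \cite{Agr}.

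Ellipses \cite{Hal} belong to the class of hyperbolic, or oscillatory, hypersurfaces, for which Palamodov \cite{Pal} derived exact back-projection formulas. Those formulas recover sources located in the cavity of the surface. Theorem~\ref{thm:hyp} gives uniqueness for sources located anywhere.

The microlocal arguments of \cite{AQ96,AQ01,AQ06} rest on the cancellation of singularities at mirror points of a real, regular center. At regular transversal intersections, Theorem~\ref{thm:real}(b) is a consequence of that principle, and our use of farthest points comes from the same papers. The new ingredients here are the use of non-real centers, the treatment of singular and tangential intersections, and the counting argument of Section~\ref{sec:incl}. The perturbation of weights in Lemma~\ref{lem:key} is in the tradition of \cite{Sjo}. Theorem~\ref{thm:real}(a) resembles the dichotomy described above for the kernel in \cite{Hal}; the inversion formulas themselves are not needed.

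\subsection{Outline}

Section~\ref{sec:aux} contains three lemmas, the last of which is the analytic core of the paper. Theorems~\ref{thm:real}, \ref{thm:hyp}, \ref{thm:incl} and~\ref{thm:balls} are proved in Sections~\ref{sec:real}--\ref{sec:balls}, in this order. Section~\ref{sec:conclusion} gives an example and states what remains open.

\section{Auxiliary results}\label{sec:aux}

The first lemma is known \cite{LP,AQ96,AQ01}. It uses the theorem of Brelot and Choquet \cite{BC} that a nonconstant nonnegative polynomial divides no nonzero harmonic polynomial.

\begin{lemma}\label{lem:alg}
We have $S[f]=Z(P_f)\cup V$ with $V$ algebraic and $\dim V\le n-2$. The polynomial $P_f$ is square-free and divides a real harmonic polynomial $H\ne0$. If a stationary polynomial $P$ has vertex $a$, then $Z(P)\subset a+h^{-1}(0)$ for a nonzero homogeneous harmonic polynomial $h$.
\end{lemma}

\begin{proof}
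Polynomials are dense in $C^\infty(\R)$, so $S[f]$ is the common real zero set of the $Q_k$. They do not all vanish identically, since otherwise $f*e^{-|\cdot|^2}=0$. After division by $P_f$, their real and imaginary parts have no common factor. The common zero set $V$ of these quotients therefore has dimension at most $n-2$.

Since $\Delta Q_k=2k(2k+n-2)Q_{k-1}$, the first nonzero $Q_k$ is harmonic. Let $H$ be its real or imaginary part, whichever is nonzero. By \cite{BC}, $P_f$ has no square factor. Finally, if $P(a+\cdot)$ is homogeneous, it divides each homogeneous part of $H(a+\cdot)$, and these parts are harmonic.
\end{proof}

In particular, \eqref{eq:conj} holds with $a=c$ as soon as every irreducible factor of $P_f$ has vertex $c$.

Next we show that chambers have no cusps, either at finite points or at infinity. We denote by $P^a$ the nonzero homogeneous part of lowest degree of $P(a+\cdot)$.

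\begin{lemma}\label{lem:open}
Let $\Om$ be a chamber of a stationary polynomial $P$, and let $a\in\overline\Om$.
\begin{enumerate}
\item[(a)] There is a component $\Gamma$ of $\{P^a\ne0\}$ such that, for every $w\in\Gamma$, we have $a+rw\in\Om$ for all small $r>0$.
\item[(b)] There is a unit vector $w$ with $P_d(w)\ne0$ such that $a+rw\in\Om$ for all large $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $H=0$ on $\partial\Om$, the function $g=|H|\chi_\Om$ is continuous and subharmonic. Let $M(r)>0$ be its maximum on the closed ball of radius $r$ about $a$. Let $\theta(r)$ be the fraction of the volume of this ball that lies in $\Om$. The mean value inequality gives
\[
M(r)\le 2^n\theta(2r)M(2r).
\]
The function $M$ is semialgebraic, so it is comparable to a power of $r$ as $r\to0$ and as $r\to\infty$. Hence $\theta(r)$ does not tend to zero in either limit.

For $w$ in a compact subset of $\{P^a\ne0\}$, we have $P(a+rw)\ne0$ for all small $r>0$, uniformly in $w$. Thus $\chi_\Om(a+rw)$ is eventually constant as $r\to0$, and its limit is locally constant on $\{P^a\neq0\}$. If the limit were always zero, dominated convergence would give $\theta(r)\to0$. This proves (a). The same argument with $P_d$ and $r\to\infty$ proves (b).
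\end{proof}

For $\lambda\ge1$, $z\in\C^n$ and $\tau\in\C\setminus\{0\}$, define
\[
U_\lambda(z,\tau)=\Bigl\langle f,\exp\Bigl(-\frac{\lambda(z-\cdot)^2}{2\tau}\Bigr)\Bigr\rangle,
\qquad
\Phi_\tau(z)=\max_{y\in K}\ \re\Bigl(-\frac{(z-y)^2}{2\tau}\Bigr).
\]
Expanding the exponential gives a series in the $Q_k(z)$. Hence, for stationary $P$,
\begin{equation}\label{eq:van}
U_\lambda(z,\tau)=0\quad\text{whenever } z\in\C^n \text{ and } P(z)=0 .
\end{equation}
The following lemma shows that, where $U_\lambda$ is as large as a smooth upper bound allows, a zero of $P$ propagates along a complex line.

\begin{lemma}\label{lem:key}
Let $P$ be stationary, $P(z_0)=0$, and $\tau\ne0$. Let $\Phi$ be a real $C^2$ function near $z_0$ with $\Phi\ge\Phi_\tau$. Define $\zeta_0\in\C^n$ by $d\Phi(z_0)w=\re(\zeta_0\cdot w)$. Suppose that there are no constants $r,\delta,C>0$ such that
\begin{equation}\label{eq:small}
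|U_\lambda(z,\tau)|\le Ce^{\lambda(\Phi(z)-\delta)}\qquad\text{for }|z-z_0|<r,\ \lambda\ge1 .
\end{equation}
Then $P(z_0+\sigma\zeta_0)=0$ for all $\sigma\in\C$.
\end{lemma}

\begin{proof}
Write $\langle z\rangle=(1+|z|^2)^{1/2}$. Using a cutoff, we glue $\Phi$ to a large multiple of $\langle z\rangle^2$. We may thus assume that $\Phi\ge\Phi_\tau$ on $\C^n$ and that $\Phi$ has bounded second derivatives.

Let $N$ be the order of $f$. Insert into the definition of $U_\lambda$ a cutoff supported within distance $1/\lambda$ of $K$, with derivatives of order $k$ bounded by $C_k\lambda^k$. This gives
\begin{equation}\label{eq:upper}
|U_\lambda(z,\tau)|\le C_0\lambda^Ne^{\lambda\Phi(z)+C_0\langle z\rangle}\qquad\text{for } z\in\C^n,\ \lambda\ge1 .
\end{equation}

\emph{Step 1: a maximum point.}
Fix $r\in(0,1)$. Choose a smooth function $\psi\ge0$ that is supported in $|z-z_0|<r$ and equals $1$ for $|z-z_0|\le r/2$. Choose $\delta>0$ with $\|\delta\psi\|_{C^2}\le r$, and put
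\[
\Psi=\Phi-\delta\psi+(C_0+1)\langle z\rangle/\lambda .
\]
By \eqref{eq:upper}, the function $|U_\lambda(\cdot,\tau)|e^{-\lambda\Psi}$ tends to zero at infinity and is at most $C_0\lambda^N$ for $|z-z_0|\ge r$. Since \eqref{eq:small} fails for $r/2$ and $\delta/2$, its supremum exceeds $e^{\lambda\delta/2}$ for arbitrarily large $\lambda$. We may therefore fix $\lambda>1/r$ for which it attains a positive maximum at a point $z_*$ with $|z_*-z_0|<r$.

Define $\zeta$ by $d\Psi(z_*)w=\re(\zeta\cdot w)$. Then $\zeta=\zeta_0+O(r)$. By Taylor's formula, the entire function
\[
A(w)=e^{-\lambda\zeta\cdot w}\,\frac{U_\lambda(z_*+w,\tau)}{U_\lambda(z_*,\tau)}
\]
satisfies
\begin{equation}\label{eq:A}
A(0)=1,\qquad |A(w)|\le e^{C_1\lambda|w|^2}\quad\text{for } w\in\C^n,
\end{equation}
where $C_1$ is independent of $r$ and $\lambda$.

\emph{Step 2: a zero-free disc.}
For $|\sigma|<|\tau|$ set
\[
G(\sigma)=(2\pi)^{-n/2}\int_{\R^n}A\bigl(\sqrt{\sigma/\lambda}\;\eta\bigr)e^{-|\eta|^2/2}\,d\eta .
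\]
The choice of the square root is immaterial. Completing the square and integrating under the pairing with $f$ gives
\begin{equation}\label{eq:G}
G(\sigma)=\Bigl(1+\frac\sigma\tau\Bigr)^{-n/2}e^{\lambda\sigma\zeta^2/2}\,
\frac{U_\lambda(z_*-\sigma\zeta,\tau+\sigma)}{U_\lambda(z_*,\tau)} .
\end{equation}
So $G$ is holomorphic and $G(0)=1$. By \eqref{eq:A},
\[
|G(\sigma)|\le(1-2C_1|\sigma|)^{-n/2}\le2\qquad\text{for }|\sigma|\le\sigma_0,
\]
where $\sigma_0>0$ depends only on $C_1$, $n$ and $\tau$. The Schwarz lemma gives $|G(\sigma)-1|\le3|\sigma|/\sigma_0$. Hence $G$ has no zero for $|\sigma|<\sigma_0/3$. By \eqref{eq:van} and \eqref{eq:G}, neither has $\sigma\mapsto P(z_*-\sigma\zeta)$.

As $r\to0$, these polynomials converge to $P(z_0-\sigma\zeta_0)$, which vanishes at $\sigma=0$. By Hurwitz's theorem the limit vanishes identically.
\end{proof}

\section{Proof of Theorem~\ref{thm:real}}\label{sec:real}

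\subsection{Proof of part (a)}

Suppose that $P(y+t_0\xi)=0$ with $t_0\notin\R$. Since $P$ is real, we may assume $\im t_0<0$. Put $z_0=y+t_0\xi$ and $\tau=it_0$, so that $\re\tau>0$. Then $U_\lambda(z,\tau)=\langle f,e^{i\lambda\varphi(z,\cdot)}\rangle$ with the phase
\[
\varphi(z,y')=\frac{i(z-y')^2}{2\tau}.
\]
It satisfies
\[
\im\varphi''_{y'y'}>0,\qquad \det\varphi''_{zy'}\ne0,\qquad -\varphi'_{y'}(z_0,y)=\xi .
\]
Let $\Phi(z)=\max_{y'\in\R^n}(-\im\varphi(z,y'))$. This is a real quadratic form, and $\Phi\ge\Phi_\tau$.

For phases with these three properties, the FBI characterization of the analytic wave front set \cite[Sections~6 and~7]{Sjo} states that \eqref{eq:small} holds for some $r,\delta,C$ if and only if $(y,\xi)\notin\WF(f)$. So Lemma~\ref{lem:key} applies. At $z_0$ the maximum defining $\Phi$ is attained at $y'=y$. Hence $\zeta_0=-(z_0-y)/\tau=i\xi$, and $P$ vanishes on $y+\C\xi$.

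\subsection{Proof of part (b)}

Let $R=|x-y|$ and $z_0=x+t(x-y)$, and suppose that $P(z_0)=0$. In the farthest case we have $t>0$ and put $\tau=-1$. In the nearest case we have $-1<t<0$ and put $\tau=1$. Near $z_0$ define
\[
\Phi(z)=\frac{|\im z|^2-\bigl(R-\tau|\re z-x|\bigr)^2}{2\tau}.
\]
This function is smooth, and $\Phi\ge\Phi_\tau$ by the triangle inequality. The vector $\zeta_0$ is a nonzero multiple of $x-y$. By Lemma~\ref{lem:key}, we obtain a contradiction once we show that \eqref{eq:small} fails.

Put $s(y')=-|z_0-y'|^2/(2\tau)$ and $s_0=s(y)=\Phi(z_0)$. For $\eta\in\R^n$, the squared distances of $y'$ from $z_0$ and from $z_0+\tau\eta/\lambda$ differ by an affine function of $y'$. This gives
\[
U_\lambda(z_0+\tau\eta/\lambda,\tau)=e^{-\tau|\eta|^2/(2\lambda)-\eta\cdot z_0}\,
\bigl\langle f,\ e^{\eta\cdot y'}e^{\lambda s(y')}\bigr\rangle .
\]
If \eqref{eq:small} holds, the last pairing is $O(e^{\lambda(s_0-\delta)})$ as $\lambda\to\infty$, for each fixed $\eta$.

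This pairing is the Laplace transform of a compactly supported distribution on $\R$, namely the push-forward of $e^{\eta\cdot y'}f$ under $s$. By the Phragm\'en--Lindel\"of and Paley--Wiener--Schwartz theorems, that distribution is supported in $(-\infty,s_0-\delta]$. Hence, for every $\beta\in C_c^\infty((s_0-\delta,\infty))$,
\[
\langle(\beta\circ s)f,e^{\eta\cdot y'}\rangle=0\qquad\text{for all }\eta\in\R^n .
\]
It follows that $(\beta\circ s)f=0$. Choosing $\beta(s_0)\ne0$ contradicts $y\in K$.

\section{Proof of Theorem~\ref{thm:hyp}}\label{sec:hyp}

We first prove a lemma that does not require hyperbolicity.

\begin{lemma}\label{lem:center}
The point $c$ lies in the closure of every chamber of a stationary polynomial $P$.
\end{lemma}

\begin{proof}
If $y$ is a farthest point of $K$ from $x$, then $|x-y|\ge|c-y|$ by the definition of $c$. In other words, $y$ lies on the same side of the bisector of $x$ and $c$ as $c$ does. Thus
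\begin{equation}\label{eq:bis}
2(x-y)\cdot(x-c)=|x-y|^2-|c-y|^2+|x-c|^2\ge|x-c|^2 .
\end{equation}

Let $\Om$ be a chamber, let $a$ be a point of $\overline\Om$ nearest to $c$, and assume $a\ne c$. Let $\Gamma$ be as in Lemma~\ref{lem:open}(a). The minimality of $|a-c|$ implies
\begin{equation}\label{eq:half}
w'\cdot(a-c)\ge0\qquad\text{for all }w'\in\Gamma .
\end{equation}
Fix $w\in\Gamma$ and consider the points $x_\eps=a-\eps w$, which approach $a$ from the opposite side. Since $P^a(-w)\ne0$, we have $P(x_\eps)\ne0$ for small $\eps>0$. Let $y_\eps$ be a farthest point of $K$ from $x_\eps$, and put $v_\eps=x_\eps-y_\eps$. Along a sequence $\eps\to0$ we have $v_\eps\to v$, and \eqref{eq:bis} gives $v\cdot(a-c)>0$.

By (N), $(y_\eps,v_\eps)\in\WF(f)$. The two parts of Theorem~\ref{thm:real} now show that all complex roots of $t\mapsto P(x_\eps+tv_\eps)$ are real and negative. With $m=\deg P^a$, the same is true of the polynomials
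\[
t\mapsto\eps^{-m}P\bigl(a+\eps(-w+tv_\eps)\bigr).
\]
They converge to $P^a(-w+tv)$, which is nonzero at $t=0$. By Hurwitz's theorem, the limit has no root in $[0,\infty)$. Since $P^a$ is homogeneous, this means that $w-tv\in\Gamma$ for all $t\ge0$. For large $t$ this contradicts \eqref{eq:half}.
\end{proof}

\subsection{A direction of hyperbolicity}

Let $P$ be stationary, and let $\tilde P$ be hyperbolic with respect to $E$. Let $\Lambda$ be the component of $\{\tilde P\ne0\}$ containing $E$. By G{\aa}rding's theorem \cite{Gar}, $\tilde P$ is hyperbolic with respect to every point of the open cone $\Lambda$. Replacing $E$ by $-E$ if necessary, we may assume that $\Lambda$ contains a point $(a,1)$. The chamber $\Om$ containing $a$ then satisfies $\Om\times\{1\}\subset\Lambda$.

By Lemma~\ref{lem:open}(b) there is a unit vector $e$ with $P_d(e)\ne0$ and $a+re\in\Om$ for all large $r$. Thus $(e,0)\in\overline\Lambda$. Since $\tilde P(e,0)=P_d(e)\neq0$, we have $(e,0)\in\Lambda$. Therefore
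\[
P(x+te)=P_d(e)\prod_{j=1}^d\bigl(t-t_j(x)\bigr)\qquad\text{for all }x\in\R^n,
\]
with continuous real functions $t_1\le\dots\le t_d$.

\subsection{The vertex}

The sets $\{t_d<0\}$ and $\{t_1>0\}$ are nonempty, and they are open and closed in $\R^n\setminus Z(P)$. So each contains a chamber. Lemma~\ref{lem:center} gives $t_d(c)\le0\le t_1(c)$, and hence $t_j(c)=0$ for all $j$.

The coefficient of $t^{d-k}$ in $P(c+w+te)$ has degree at most $k$ in $w$. Consequently $\sum_jt_j(c+w)^2$ is a polynomial in $w$ of degree at most two. It is nonnegative and vanishes at $w=0$, so it is $O(|w|^2)$. We conclude that
\[
|P(c+w)|=|P_d(e)|\prod_{j=1}^d|t_j(c+w)|=O(|w|^d).
\]
Thus $P$ has vertex $c$. The remaining assertion of Theorem~\ref{thm:hyp} follows from Lemma~\ref{lem:alg}.

\section{Proof of Theorem~\ref{thm:incl}}\label{sec:incl}

By Theorem~\ref{thm:hyp} and Lemma~\ref{lem:alg}, it suffices to show that $P$ is hyperbolic. We construct an integer valued function that changes by one across $Z(P)$ and takes the values $0$ and $d$ in two opposite directions.

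Write $S=Z(P)$. Let $B$ be a convex inclusion disjoint from $S$, and translate so that $0\in B$. Choose $\eps>0$ such that $S$ misses the larger of the two convex bodies
\[
A=\{\dist(\cdot,B)\le\eps\},\qquad A'=\{\dist(\cdot,B)\le2\eps\}.
\]
The boundary $\Sigma=\partial A$ is a topological sphere with a continuous outer unit normal $\om$. The lines $y+\R\om(y)$ are the normal lines of $B$. For $y\in\Sigma$ put
\[
p_y(t)=P(y+t\om(y)).
\]
Then $p_y(0)\ne0$, and by Theorem~\ref{thm:real}(a) all roots of $p_y$ are real. Together with Hurwitz's theorem, this gives the following fact:
\begin{itemize}
\item[(R)] If $p_y$ does not vanish at the endpoints of a compact interval, then its number of roots in that interval, counted with multiplicity, is unchanged under small changes of $y$ and of the endpoints.
\end{itemize}

\subsection{The crossing number}

Every $x\notin A$ has a unique representation $x=y+t\om(y)$ with $y\in\Sigma$ and $t>0$, and $(y,t)$ depends continuously on $x$. If also $x\notin S$, let $\nu(x)$ be the number of roots of $p_y$ in $(0,t)$, counted with multiplicity. Put $\nu=0$ on $A$. Then $\nu=0$ on $A'$, and by (R) the function $\nu$ is constant on every chamber.

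We claim that $\nu$ jumps by exactly one across $S$ at every point $x_0\in S$ with $\nabla P(x_0)\ne0$. Take a neighborhood of $x_0$ in which $S$ is smooth and has two connected sides. The vector field $x\mapsto\om(y(x))$ is locally Lipschitz outside $A$, because the metric projection onto $B$ is Lipschitz. Its integral curves are the normal half-lines.

If this field were tangent to $S$ throughout the neighborhood, uniqueness for ordinary differential equations would put a segment of a normal line in $S$. This is impossible, since no $p_y$ vanishes identically. So some normal half-line crosses $S$ transversally in the neighborhood. There $p_y$ has a simple root, and $\nu$ changes by one. This proves the claim.

\subsection{Inward normals}

Let $\Om$ be the chamber containing $A'$. We show that every point of $\Om\setminus A$ is reached by an inward normal that has not yet met $S$. Put
\[
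F(y,t)=y+t\om(y),\qquad
O=\{(y,t)\in\Sigma\times(-\infty,0):\ p_y\text{ has no root in }[t,0]\}.
\]
The assertion is that
\begin{equation}\label{eq:cover}
\Om\setminus A\subset F(O).
\end{equation}

The set $O$ is open, and $F$ is proper on $\Sigma\times(-\infty,0]$. By (R), a boundary point $(y,t)$ of $O$ has $t=0$ or $p_y(t)=0$. So $F(\partial O)\subset\Sigma\cup S$. The Brouwer degree $\deg(F,O,x)$ is therefore defined and locally constant for $x\notin\Sigma\cup S$.

Every component of $\Om\setminus A$ meets $A'\setminus A$, because $\Om$ is connected. So it suffices to compute the degree for $x\in A'\setminus A$. If $F(y,t)=x$ with $t<0$, then the segment from $y$ to $x$ lies in $A'$, and hence $(y,t)\in O$. Thus
\[
\deg(F,O,x)=\deg\bigl(F,\Sigma\times(-\infty,0),x\bigr).
\]
Now consider the homotopy
\[
F_\theta(y,t)=y+t\Bigl((1-\theta)\om(y)+\theta\frac{y}{|y|}\Bigr),\qquad0\le\theta\le1 .
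\]
It is proper, since $\om(y)\cdot y\ge\eps$, and it is fixed at $t=0$. Under $F_1$ a point $x\notin A$ has exactly one preimage with $t<0$, namely the one with $y/|y|=-x/|x|$. Near that preimage $F_1$ is a homeomorphism. Hence the degree is $\pm1$, and \eqref{eq:cover} follows.

\subsection{Counting intersections}

By Lemma~\ref{lem:open}(b) there is a unit vector $e$ with $P_d(e)\ne0$ and $-re\in\Om$ for all large $r$. By \eqref{eq:cover} we can write $-re=F(y_r,t_r)$ with $(y_r,t_r)\in O$. As $r\to\infty$ we have $t_r\to-\infty$ and $\om(y_r)\to e$. Let $y$ be a limit point of the $y_r$. Then $\om(y)=e$, so $p_y$ has degree $d$. By (R) it has no negative root. All its $d$ roots are therefore positive, and $\nu(y+re)=d$ for large $r$.

Since $P_d(e)\ne0$, for any two points $x,x'$ the segments joining $x\pm re$ to $x'\pm re$ avoid $S$ when $r$ is large. Thus, for every $x\in\R^n$ and all large $r$,
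\begin{equation}\label{eq:ends}
\nu(x-re)=0,\qquad\nu(x+re)=d .
\end{equation}

As $P$ is square-free and $P_d(e)\neq0$, the polynomial $t\mapsto P(x+te)$ has simple roots for all $x$ in a dense set. At each of its real roots $\nu$ jumps by one. By \eqref{eq:ends} it has at least $d$ real roots, so all its roots are real. By continuity this holds for every $x$. Homogeneity and one further passage to the limit show that $\tilde P$ is hyperbolic with respect to $(e,0)$. This proves Theorem~\ref{thm:incl}.

\section{Proof of Theorem~\ref{thm:balls}}\label{sec:balls}

Let $P$ be an irreducible factor of $P_f$. We must show that $P$ has vertex $c$. The center $b$ of each of the given balls is a convex inclusion, by Remark~\ref{rem:ex}. If $P(b)\neq0$ for one of them, Theorem~\ref{thm:incl} applies. So assume that $P$ vanishes at all these centers.

Fix one ball, with center $b$ and radius $\rho\ge0$, whose distance from the rest of $K$ exceeds $4\eps>0$. Let $T$ be the sphere of radius $\rho+\eps$ about $b$. The nonconstant form $P^b$ divides the lowest homogeneous part of $H(b+\cdot)$, so it changes sign by \cite{BC}. Hence $P$ takes both signs near $b$. All chambers are unbounded by Lemma~\ref{lem:open}(b), so $P$ takes both signs on $T$.

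A point at distance $\rho+2\eps$ from $b$ has its nearest point of $K$ on the given ball, on the same radius. By Theorem~\ref{thm:real}(b), the line through $b$ and any point of $T\cap Z(P)$ lies in $Z(P)$. The union of these lines disconnects $\R^n$, and so it has dimension $n-1$. Every homogeneous part of $P(b+\cdot)$ vanishes on the corresponding cone through the origin. Each such part is therefore divisible by the irreducible polynomial $P(b+\cdot)$. Comparing degrees shows that $P$ has vertex $b$.

A polynomial with vertices $b$ and $b'$ is invariant under translations parallel to $b-b'$. So the vertices of $P$ form an affine subspace. This subspace contains all the centers, and hence it contains $c$.

\section{Conclusion}\label{sec:conclusion}

We have shown that the lines carrying analytic singularities of a source have no isolated non-real intersections with a stationary hypersurface. From this we obtained the Agranovsky--Quinto conjecture in every dimension for hyperbolic hypersurfaces, and for sources with a convex inclusion off the hypersurface. In both cases the center of the smallest ball containing the support is a vertex of the cone.

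The cone in Theorem~\ref{thm:incl} need not be a union of hyperplanes. In $\R^4$ write $r=|x|$ and $x_4=r\cos\theta$. Let $f_1(r,\theta)$ be a smooth function whose support is a small ball centered on the positive $x_4$-axis. Let $\gamma(r,\theta)$ be odd and $2\pi/5$-periodic in $\theta$, and equal to $f_1\sin\theta$ for $0\le\theta\le\pi/5$. Put $f=\gamma/\sin\theta$. On each sphere about the origin, $f$ is a series in the zonal harmonics $\sin(5k\theta)/\sin\theta$, all of which vanish at $\theta=\pi/5$ and $\theta=4\pi/5$. Hence the irreducible quadric $x_4^2-\cos^2(\pi/5)|x|^2$ is stationary for $f$. The ball is a component of the support and does not meet this cone.

The general conjecture is not proved here. Theorem~\ref{thm:real} and Lemma~\ref{lem:center} hold without additional hypotheses, but the count in Section~\ref{sec:incl} needs an inclusion that misses the hypersurface. This cannot happen for a non-hyperbolic harmonic cone, and such cones are stationary. In particular, our argument does not decide the case of a convex support that the hypersurface passes through.

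\begin{thebibliography}{99}

\bibitem{Agr}
M.~L. Agranovsky, Ruled nodal surfaces of Laplace eigenfunctions and injectivity sets for the spherical mean Radon transform in $\R^3$, arXiv:1504.01250.

\bibitem{ABK}
M.~Agranovsky, C.~Berenstein, P.~Kuchment, Approximation by spherical waves in $L^p$-spaces, J. Geom. Anal. 6 (1996) 365--383.

\bibitem{AQ96}
M.~L. Agranovsky, E.~T. Quinto, Injectivity sets for the Radon transform over circles and complete systems of radial functions, J. Funct. Anal. 139 (1996) 383--414.

\bibitem{AQ01}
M.~L. Agranovsky, E.~T. Quinto, Geometry of stationary sets for the wave equation in $\R^n$: the case of finitely supported initial data, Duke Math. J. 107 (2001) 57--84. Announcement: arXiv:math/9911160.

\bibitem{AQ06}
M.~L. Agranovsky, E.~T. Quinto, Remarks on stationary sets for the wave equation, Contemp. Math. 405 (2006) 1--11.

\bibitem{AVZ}
M.~L. Agranovsky, V.~V. Volchkov, L.~A. Zalcman, Conical uniqueness sets for the spherical Radon transform, Bull. London Math. Soc. 31 (1999) 231--236.

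\bibitem{AK}
G.~Ambartsoumian, P.~Kuchment, On the injectivity of the circular Radon transform, Inverse Problems 21 (2005) 473--485.

\bibitem{BC}
M.~Brelot, G.~Choquet, Polyn\^omes harmoniques et polyharmoniques, in: Second colloque sur les \'equations aux d\'eriv\'ees partielles, Bruxelles, 1954, pp.~45--66.

\bibitem{Gar}
L.~G{\aa}rding, An inequality for hyperbolic polynomials, J. Math. Mech. 8 (1959) 957--965.

\bibitem{Hal}
M.~Haltmeier, Inversion of circular means and the wave equation on convex planar domains, arXiv:1206.1246.

\bibitem{Hor}
L.~H\"ormander, The Analysis of Linear Partial Differential Operators I, 2nd ed., Springer, 1990.

\bibitem{KK}
P.~Kuchment, L.~Kunyansky, Mathematics of thermoacoustic tomography, European J. Appl. Math. 19 (2008) 191--224.

\bibitem{LP}
V.~Ya. Lin, A.~Pinkus, Fundamentality of ridge functions, J. Approx. Theory 75 (1993) 295--311.

\bibitem{Pal}
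V.~P. Palamodov, Time reversal in photoacoustic tomography and levitation in a cavity, arXiv:1405.6283.

\bibitem{Sjo}
J.~Sj\"ostrand, Singularit\'es analytiques microlocales, Ast\'erisque 95 (1982) 1--166.

\end{thebibliography}

\end{document}
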